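\documentclass[11pt]{IEEEtran}
\usepackage{cite,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\def\p{{\boldsymbol p}}
\def\bl{{\boldsymbol l}}
\def\Ropt{R^*_{\mathrm{opt}}}

\begin{document}
\title{A Short Proof of the Tight Bounds on Minimum Maximum Pointwise Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baer found tight upper and lower bounds on the maximum pointwise redundancy of an optimal binary prefix code, given the probability of one source symbol. His proof analyzes a Huffman-like algorithm and uses five families of extremal distributions. We give a short proof that needs only the Kraft inequality and one family of distributions. It also yields a stronger statement: every value between the bounds is attained, even when the known probability must be the largest. Baer's tight bounds on the length of the known symbol's codeword follow in a few lines.
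\end{abstract}

\begin{IEEEkeywords}
Kraft inequality, maximum pointwise redundancy, optimal prefix code, Shannon codes.
\end{IEEEkeywords}

\section{Introduction}

An optimal binary prefix code has an expected length within one bit of the source entropy \cite{Shan,Huff}. Gallager showed that more can be said when the largest symbol probability is known \cite{Gall}. Later work sharpened his estimates \cite{MoAb,Mans} and treated the case in which the known probability belongs to an arbitrary symbol \cite{YeYe,MPK}. Baer asked the same questions for several nonlinear objectives \cite{Baer11}. His principal result, Theorem~1 of that paper, settles the case in which redundancy is measured at the worst symbol rather than on average. That theorem is our subject.

A source is a probability mass function $\p=(p_1,\ldots,p_n)$ with $n\ge2$ and $p_1\ge\cdots\ge p_n>0$. We write $\lg$ for $\log_2$. A binary prefix code with positive integer lengths $\bl=(l_1,\ldots,l_n)$ exists if and only if the \emph{Kraft inequality}
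\[
\sum_{i=1}^n 2^{-l_i}\le 1
\]
holds \cite{Kraft}, so we identify codes with such length vectors. No other outside result is used.

Section~\ref{obj} describes the objective and earlier work, and says which parts of the argument are new. Section~\ref{bounds} proves the redundancy bounds, and Section~\ref{lengths} derives the bounds on codeword length.

\section{Objective, Motivation, and Main Results}
\label{obj}

The pointwise redundancy of symbol $i$ is $l_i+\lg p_i$. The quantity to be bounded is
\[
\Ropt(\p)\triangleq\min_{\bl}\,\max_i\,(l_i+\lg p_i),
\]
where $\bl$ ranges over all codes.

\subsubsection*{\textbf{Applications in prior literature}}
Drmota and Szpankowski \cite{DrSz} studied this objective in connection with Shtarkov's minimax approach to universal coding \cite{Shta}. It also governs the design of codes and group tests from an estimated distribution \cite{GaGa}. An optimal code can be found by shortening some codewords of a Shannon code \cite{DrSz}, or by Golumbic's variant of the Huffman algorithm \cite{Golu,Baer06}.

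\subsubsection*{\textbf{Prior and current results}}
Baer obtained the tight bounds on $\Ropt$ given $p_1$ in \cite{Baer08}, and given any $p_j$ in \cite{Baer11}. Both proofs rest on a four-part lemma, proved by induction, about the trees built by the Huffman-like algorithm. The lower bound comes from the weights of the nodes on one level of the tree, with artificial nodes added when $j\ne1$. Tightness is checked range by range on five families of distributions, with the lemma serving to identify optimal codes. In \cite{Baer11b} the same bounds reappear as limits of bounds for an exponential objective. The lower bound there uses the monotonicity of R\'enyi entropy, and its attainment again depends on the algorithm. We know of no other proofs.

The proof below uses no trees, algorithm, induction, or limit. It has three steps.
\begin{enumerate}
\item The lower bound is Baer's minimization over the length of the known symbol's codeword. We replace his analysis of the tree by one summation against the Kraft inequality, the standard device for minimax lower bounds (cf.\ \cite{Shta,DrSz}).
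\item The upper bound uses the modified Shannon code of Ye and Yeung \cite{YeYe}, exactly as in \cite{Baer11}. This step is not new.
\item Tightness is where the main simplification lies. We choose the desired redundancy first, and then cut the unknown probability mass into pieces whose size is determined by that choice. One count handles both bounds, in all ranges, and every value between them.
\end{enumerate}
Two earlier ideas are close to the third step. Testing a proposed redundancy with the Kraft inequality underlies the algorithms of \cite{DrSz,GaGa}. Baer's examples also consist of equal probabilities and at most one remainder, and a special case of our count appears in his proof of \cite[Theorem~2]{Baer11}.

\section{Maximum Pointwise Redundancy}

\subsection{Redundancy bounds}
\label{bounds}

It is convenient to remove the logarithms. Define the \emph{cost} of a code to be $\max_i p_i2^{l_i}$, so that the least cost is $T(\p)\triangleq2^{\Ropt(\p)}$. Given $x\in(0,1)$, let $\lambda\triangleq\lceil-\lg x\rceil$ and $N\triangleq2^\lambda$, so that
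\begin{equation}
1/N\le x<2/N.
\label{range}
\end{equation}
Put
\[
A\triangleq Nx,\qquad
B\triangleq\frac{2(1-x)}{1-1/N},\qquad
C\triangleq\frac{1-x}{1-2/N},
\]
with $C\triangleq\infty$ if $N=2$.

\subsubsection*{\textbf{Bounds, Maximum Pointwise Redundancy}}
\begin{theorem}
\label{main}
As $\p$ ranges over the sources with $p_j=x$ for some $j$, the set of values of $\Ropt(\p)$ is exactly the following, where the last three rows apply to $x<1/2$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{ll}
\quad x&\quad\Ropt(\p)\\ \hline
{[\frac23,1)}&\{1+\lg x\}\\
{[\frac12,\frac23)}&[1+\lg x,\ 2+\lg(1-x))\\ \hline
{[\frac1N,\frac1{N-1})}&[\lg A,\ \lg B)\\
{[\frac1{N-1},\frac2{N+1})}&[\lg C,\ \lg B)\\
{[\frac2{N+1},\frac2N)}&[\lg C,\ \lg A]
\end{array}
\]
The set is the same if $\p$ ranges only over the sources with $p_1=x$.
\end{theorem}

This is the table of \cite[Theorem~1]{Baer11}. In particular, given either $p_j$ or $p_1$, every closed endpoint is attained, and every open endpoint is approached but not attained.

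\begin{IEEEproof}
Clearing denominators shows that $A<C$ if and only if $x<1/(N-1)$, and that $A<B$ if and only if $x<2/(N+1)$. Hence all five rows say that the set of values of $T(\p)$ is
\[
I\triangleq[\min(A,C),A]\cup[A,B),
\]
where $[A,B)$ is empty if $B\le A$. By (\ref{range}) we have $1\le A<2$, $B\le2$, and $C>1$, so $I\subseteq[1,2)$.

\subsubsection{Lower bound}
In a code of cost $t$ we have $p_i\le t2^{-l_i}$ for all $i$. Summing over $i\ne j$ gives
\begin{equation}
1-x\le t\,(1-2^{-l_j}).
\label{sum}
\end{equation}
If $l_j<\lambda$, this implies $t\ge C$. Otherwise $t\ge x2^{l_j}\ge A$. Thus $T(\p)\ge\min(A,C)$.

\subsubsection{Upper bound}
Let $l_j=\lambda$, and for $i\ne j$ let $l_i$ be the integer with $B/2\le p_i2^{l_i}<B$. Then
\[
\sum_i2^{-l_i}\le\frac1N+\frac{2(1-x)}{B}=1,
\]
so the lengths are positive and form a code. Its cost is either equal to $A$ or less than $B$. Together with the lower bound, this gives $T(\p)\in I$.

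\subsubsection{Tightness}
Fix $t\in I$, and let $s\triangleq t/(2N)$, so that $s\le1/N\le x$. Cut the mass $1-x$ into $k\triangleq\lceil(1-x)/s\rceil$ pieces to form the source
\begin{equation}
\p=(x,\underbrace{s,\ldots,s}_{k-1},r),\qquad 0<r\le s.
\label{source}
\end{equation}
Its largest probability is $x$. We show that $T(\p)=t$.

\emph{Some code has cost at most $t$.}
Let $\mu=\lambda$ if $t\ge A$. Otherwise $t\ge C$, so $\lambda\ge2$, and we let $\mu=\lambda-1$. In both cases
\[
x2^\mu\le t\qquad\text{and}\qquad 1-x\le t\,(1-2^{-\mu}).
\]
For $\mu=\lambda$ these follow from $A\le t$ and $1-x\le1-1/N$; for $\mu=\lambda-1$ they follow from $A/2<1$ and $C\le t$. (Recall that $t\ge1$.) The second inequality bounds $(1-x)/s$ by the integer $2N(1-2^{-\mu})$, so
\[
k/(2N)\le1-2^{-\mu}.
\]
This is the Kraft inequality for $(\mu,\lambda+1,\ldots,\lambda+1)$. That code has cost at most $t$, because $s2^{\lambda+1}=t$.

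\emph{No code has cost less than $t$.}
Suppose that $\bl$ does. Each of the first $k$ symbols has probability at least $s=t/2^{\lambda+1}$, and hence length at most $\lambda$. The last symbol also contributes to the Kraft sum, so
\[
2^{-l_1}+(k-1)/N<1.
\]
Both sides are multiples of $1/N$, so $k/N\le1-2^{-l_1}$. Therefore
\begin{equation}
1-x\le ks\le\frac t2\,(1-2^{-l_1}).
\label{count}
\end{equation}
Since $t\le2$, this gives $2^{-l_1}\le x$, and so $l_1=\lambda$. But then the cost of the first symbol shows that $t>A$, while (\ref{count}) says that $t\ge B$. This contradicts $t\in I$.
\end{IEEEproof}

A comparison of (\ref{sum}) with (\ref{count}) shows why one family suffices. At cost $t$, a symbol of probability $s$ needs only $s/t$ of the Kraft sum, the least possible for its probability. At any smaller cost it needs at least twice as much. The same source is thus a best case at $t$ and a worst case just below $t$.

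For example, $x=0.45$ gives $I=[1.1,1.8]$. For the two endpoints, (\ref{source}) produces
\begin{gather*}
(0.45,\,0.1375,\,0.1375,\,0.1375,\,0.1375),\\
(0.45,\,0.225,\,0.225,\,0.1),
\end{gather*}
with optimal lengths $(1,3,3,3,3)$ and $(2,3,3,3)$, respectively.

\subsection{Codeword lengths}
\label{lengths}

The same inequalities give \cite[Theorem~2]{Baer11}.

\subsubsection*{\textbf{Lengths, Maximum Pointwise Redundancy}}
\begin{corollary}
Let $\nu$ be a positive integer and let $x\in(0,1)$.
\begin{enumerate}
\item If $p_j\ge2^{-\nu}$, every optimal code has $l_j\le\nu$. If $x<2^{-\nu}$, there is a source with $p_1=x$ whose optimal codes all have $l_1>\nu$.
\item If $p_j\le1/(2^\nu-1)$, some optimal code has $l_j\ge\nu$. If $x>1/(2^\nu-1)$, there is a source with $p_1=x$ whose optimal codes all have $l_1<\nu$.
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
1) The first claim holds because $T(\p)<2$. For the second, take (\ref{source}) with $t=2$, which is the source Baer uses for this purpose. Every optimal code has cost less than $2$. The count leading to $l_1=\lambda$ needs only $t\le2$, so every optimal code has $l_1=\lambda>\nu$.

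2) Suppose that an optimal code, of cost $t$, has $l_j<\nu$. Then $\nu\ge2$, and by the hypothesis and (\ref{sum}),
\[
(2^\nu-2)\,p_j\le1-p_j\le t\,(1-2^{1-\nu}).
\]
Hence $p_j2^\nu\le t$, and raising $l_j$ to $\nu$ keeps the code optimal.

Now let $x>1/(2^\nu-1)$, so that $\lambda\le\nu$. If $\lambda<\nu$, then by part~1 any source with $p_1=x$ will do. If $\lambda=\nu$, then $C<A$, and Theorem~\ref{main} supplies a source with $p_1=x$ and $T(\p)=C$. Any code with $l_1\ge\nu$ costs at least $A$, and so is not optimal.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Shan}
C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, pp.~379--423, 1948.

\bibitem{Huff}
D.~A. Huffman, ``A method for the construction of minimum-redundancy codes,'' \emph{Proc. IRE}, vol.~40, no.~9, pp.~1098--1101, 1952.

\bibitem{Gall}
R.~G. Gallager, ``Variations on a theme by Huffman,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~6, pp.~668--674, 1978.

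\bibitem{MoAb}
B.~L. Montgomery and J.~Abrahams, ``On the redundancy of optimal binary prefix-condition codes for finite and infinite sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~1, 1987.

\bibitem{Mans}
D.~Manstetten, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~38, no.~1, 1992.

\bibitem{YeYe}
C.~Ye and R.~W. Yeung, ``A simple upper bound on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, 2002.

\bibitem{MPK}
S.~Mohajer, P.~Pakzad, and A.~Kakhbod, ``Tight bounds on the redundancy of Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6737--6746, 2012.

\bibitem{Baer11}
M.~B. Baer, ``Redundancy-related bounds for generalized Huffman codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011; arXiv:cs/0702059.

\bibitem{Kraft}
L.~G. Kraft, ``A device for quantizing, grouping, and coding amplitude-modulated pulses,'' Master's thesis, Massachusetts Institute of Technology, 1949.

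\bibitem{DrSz}
M.~Drmota and W.~Szpankowski, ``Precise minimax redundancy and regret,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~11, pp.~2686--2707, 2004.

\bibitem{Shta}
Yu.~M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Probl. Inf. Transm.}, vol.~23, no.~3, pp.~175--186, 1987.

\bibitem{GaGa}
P.~Gawrychowski and T.~Gagie, ``Minimax trees in linear time,'' arXiv:0812.2868, 2008.

\bibitem{Golu}
M.~C. Golumbic, ``Combinatorial merging,'' \emph{IEEE Trans. Comput.}, vol.~25, no.~11, pp.~1164--1167, 1976.

\bibitem{Baer06}
M.~B. Baer, ``A general framework for codes involving redundancy minimization,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006; arXiv:cs/0508083.

\bibitem{Baer08}
M.~B. Baer, ``Tight bounds on minimum maximum pointwise redundancy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008; arXiv:0809.1264.

\bibitem{Baer11b}
M.~B. Baer, ``Improved redundancy bounds for exponential objectives,'' arXiv:1102.2641, 2011.

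\end{thebibliography}
\end{document}
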